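\documentclass[tightenlines,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A converse to the non-backtracking bound for percolation on a general graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating function of non-backtracking walks is an upper bound for
connection probabilities in bond percolation. We prove that it is also a lower
bound, for every pair of vertices, once $p$ is replaced by $(1+\epsilon)p$ and a
prefactor $\epsilon^3/100$ is allowed. The hypotheses are that closed
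non-backtracking walks have small total weight, and that the cluster size
predicted at $p^2$ is bounded. No symmetry, expansion, large degree, or large
girth is assumed. This gives a computable criterion for the inverse spectral
radius of the Hashimoto matrix to be asymptotically the percolation threshold.
For a finite graph with no hypotheses at all, a related deterministic procedure
finds the threshold for connecting two given vertices within a logarithmic
factor.
\end{abstract}
\maketitle

Percolation is a standard model for the failure of a network and for the spread
of an infection along it. In these applications the graph is given, it has no
symmetry, and one wants to read its behavior off its adjacency structure.
Hamilton and Pryadko~\cite{HP} and Karrer, Newman, and Zdeborov\'a~\cite{KNZ}
proposed to use non-backtracking walks, that is, walks which never reverse their
previous step. If $\rho$ is the growth rate of the number of such walks (on a
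finite graph, the spectral radius of the Hashimoto matrix), then
\begin{equation}\label{eq:HP}
p_c\ge 1/\rho ,
\end{equation}
with equality on quasi-transitive trees. The accuracy of this estimate on real
networks has been tested numerically~\cite{Radicchi}. The question addressed
here is when it can be proved accurate.

The known answers need additional structure. Spectral or tree-like estimates are
asymptotically exact for dense graphs~\cite{BBCR}, for regular expanders of large
girth~\cite{ABS}, and for regular, uniformly non-amenable graphs of large
girth~\cite{BNP}. For transitive graphs there are criteria in terms of
non-backtracking random walk~\cite{Nachmias,HN}, and locality theorems for
$p_c$~\cite{EH,TN}. On general graphs, comparison with the Gaussian free
field~\cite{DGRSY}, uniform transience~\cite{EST}, and isoperimetry~\cite{HST}
show that percolation occurs at sufficiently large edge intensities. See
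Ref.~\cite{CMW} for recent work on thresholds of general finite graphs. Absence
of short cycles is not by itself enough.

\begin{example}\label{ex:chain}
Take a finite connected bridgeless cubic graph of large girth, and unwrap it at
one edge as in Ref.~\cite{HP}. The result is an infinite chain of finite blocks
joined by single edges. It is cubic, quasi-transitive, and of large girth. Here
$1/\rho=1/2$, while $p_c=1$.
\end{example}

In this work we show that the walks themselves provide a test, if cycles of all
lengths are counted with their natural weights. When the test is passed, the
non-backtracking prediction is correct for every pair of vertices, at any
distance, up to a small change of $p$ and a constant prefactor. The proof explores
a cluster while keeping track of a Gaussian model on the unexplored vertices. The
idea of comparing percolation with a Gaussian field comes from
Ref.~\cite{DGRSY}, and that of holding a few edges in reserve from
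Ref.~\cite{AKS}.

Let $\mathcal G=(V,E)$ be a simple locally finite graph. In bond percolation the
edges are open independently with probability $p$, and $\tau_p(x,y)$ is the
probability that an open path joins $x$ to $y$. Values $p>1$ are read as $1$. A
walk of length $r$ has \emph{weight} $p^r$. Let $N^{(r)}_{uv}$ be the total weight
of non-backtracking walks of length $r$ from $u$ to $v$, and let
$N=N(p)=\sum_{r\ge0}N^{(r)}$. Define
\begin{equation}\label{eq:params}
\delta(p)=\sup_u\,[N_{uu}(p)-1],\qquad
\Lambda(p)=\sup_u\sum_v N_{uv}(p^2).
\end{equation}
The first quantity is the weight of closed walks, and it vanishes on a tree. The
second is the cluster size predicted at the smaller density $p^2$. If all degrees
are at most $d$ and $(d-1)p^2<1$, then
$\Lambda(p)\le(1+p^2)/[1-(d-1)p^2]$. In particular, $\Lambda(p)\le5/2$ on any
regular graph of degree $d\ge3$ for $p\le1/\rho$. Our main result is the following

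\begin{theorem}\label{th:main}
For every $\epsilon\in(0,1]$ and $\Lambda\in(1,\infty)$ there is $\delta_0>0$ with
the following property. For any simple locally finite graph and any $p\in(0,1)$
with $\delta(p)\le\delta_0$ and $\Lambda(p)\le\Lambda$,
\begin{equation}\label{eq:main}
\tau_p(x,y)\;\le\;N_{xy}(p)\;\le\;\frac{100}{\epsilon^3}\,
\tau_{(1+\epsilon)p}(x,y)\qquad\text{for all }x,y\in V.
\end{equation}
\end{theorem}

The first inequality is the union bound behind Eq.~(\ref{eq:HP}). The content of
the theorem is the second. On a finite graph with adjacency matrix $A$ and degree
matrix $D$, the hypotheses can be checked by matrix inversion, since for
$p<\min(1,1/\rho)$ we have the Ihara--Bass identity~\cite{Bass}
\begin{equation}\label{eq:bass}
N(p)=(1-p^2)\,[I-pA+p^2(D-I)]^{-1}.
\end{equation}

We first construct the Gaussian model. It is the spherical model with a separate
constraint at each vertex~\cite{BK,Knops}.

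\begin{definition}
Let $J$ be a symmetric non-negative matrix with zero diagonal, indexed by a finite
set. Then $\Sigma(J)$ is the positive definite matrix with unit diagonal whose
inverse has the form $\diag\lambda-J$.
\end{definition}

The vector $\lambda$ is the unique critical point of the strictly convex proper
function $\sum_u\lambda_u-\ln\det(\diag\lambda-J)$, defined where the matrix is
positive definite. The Hessian $(\Sigma_{uv}^2)$ is positive definite, so
$\Sigma$ exists, is unique, and is analytic in $J$. Its entries are non-negative,
and
\begin{equation}\label{eq:lambda}
\lambda_u=1+\sum_vJ_{uv}\Sigma_{uv}.
\end{equation}

Single out a root $*$, let $U$ be the set of the other vertices, and call
$h_u=J_{*u}$ the \emph{field}. Write $Q$ for the restriction of $\diag\lambda-J$
to $U$, and put $\chi=Q^{-1}$ and $m_u=\Sigma_{*u}$. On $U$ we have
$\Sigma=\chi+mm^T$, so the model is characterized by
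\begin{equation}\label{eq:model}
Qm=h,\qquad \chi_{uu}+m_u^2=1,\qquad Q\text{ positive definite}.
\end{equation}
Fix a target $y\in U$, and write
\[
\Phi=\Phi(U,h)=m_y,\qquad \ell_u=\partial\Phi/\partial h_u .
\]
Products, quotients, and inequalities of vectors are entrywise, as are
inequalities of matrices. A vector inside a matrix product stands for the
corresponding diagonal matrix. We write $e_u$ for a coordinate vector and
$\chi_u=\chi e_u$. The matrix $B_{uv}=\chi_{uv}^2$ is positive definite.

We use a discrete form of Kato's inequality. Let $R$ have non-positive
off-diagonal entries, let $m>0$, let $\varphi$ be convex, and put $r=n/m$ for some
vector $n$. Bounding $\varphi$ below by a supporting line at $r_u$ gives, in each
coordinate $u$,
\begin{equation}\label{eq:kato}
R\,[m\varphi(r)]\le\varphi'(r)\,Rn+[\varphi(r)-r\varphi'(r)]\,Rm .
\end{equation}
If $\varphi(0)=0$ and $Rm\ge0$, the last term is non-positive and can be dropped.

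The first lemma collects analogs of the Griffiths and GHS
inequalities~\cite{Griffiths,GHS}. To \emph{merge} two vertices means to identify
them, add their couplings to other vertices, and delete the loop.

\begin{lemma}\label{lem:mono}
(a) The entries of $\Sigma$ and $\lambda$ are non-decreasing in $J$. As
$J_{uv}\to\infty$, $\Sigma$ converges to the matrix of the model with $u$ and $v$
merged.

(b) We have $\ell\ge0$ and $Q\ell\le e_y$. The entries of $\ell$ and $\chi$ are
non-increasing in $h$, and $m(h+\xi)\le m(h)+\chi(h)\xi$ for $\xi\ge0$.
\end{lemma}

\begin{proof}
In proving the inequalities we may assume, by continuity, that all couplings and
fields are positive. Then $m>0$. Vary $h$ in a direction $\eta\ge0$, and let $L$
and $\mu$ be the derivatives of $m$ and of $\lambda$ on $U$.
Equations~(\ref{eq:model}) give
\begin{equation}\label{eq:lin}
QL+m\mu=\eta,\qquad B\mu=2mL .
\end{equation}
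Hence $R^T\mu=\eta$, where
\[
Rf=mf+\tfrac12B(Qf/m).
\]
For $u\ne w$ we have $R_{wu}=\frac12[Q(\chi_w^2/m)]_u\le0$, by
Eq.~(\ref{eq:kato}) applied to $Q$ with $\varphi(r)=r^2$ and $n=\chi_w$. Also
$Rm\ge m^2>0$. Thus $R$ is a non-singular M-matrix, and $R^{-1}\ge0$. It follows
that
\begin{equation}\label{eq:signs}
\mu\ge0,\qquad 0\le L\le b:=\chi\eta .
\end{equation}
In particular, $\chi$ is non-increasing in $h$, and the bound on $m(h+\xi)$
follows.

For the moment let $(\ell,\nu)$ denote the solution $(L,\mu)$ for $\eta=e_y$.
Then $\ell,\nu\ge0$, $Q\ell\le e_y$, $B\nu=2m\ell$, and for any vector $f$,
\begin{equation}\label{eq:pair}
f_y=\ip{\nu}{Rf}=\ip{\ell}{Qf}+\ip{\nu}{mf}.
\end{equation}
Consequently,
\begin{equation}\label{eq:rule}
Qf+mg=f_1,\quad Bg=2mf+2f_2\qquad\text{imply}\qquad
f_y=\ip{\ell}{f_1}-\ip{\nu}{f_2}.
\end{equation}
Applied to Eqs.~(\ref{eq:lin}), this gives $L_y=\ip{\ell}{\eta}$, so $\ell$ is
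indeed the gradient of $\Phi$.

Differentiating Eqs.~(\ref{eq:model}) in $J_{uv}$, for $u,v\in U$, gives the
system in Eq.~(\ref{eq:rule}) with $f_1=m_ve_u+m_ue_v$ and $f_2=\chi_u\chi_v$.
Since $\ell_u=\ip{\nu}{\chi_u^2}/2m_u$,
\[
\frac{\partial m_y}{\partial J_{uv}}
=\frac{m_um_v}2\,\ip{\nu}{(\chi_u/m_u-\chi_v/m_v)^2}\ge0 .
\]
The root and the target are arbitrary, so $\Sigma$ is monotone. So is $\lambda$,
by Eq.~(\ref{eq:lambda}).

Differentiating twice in the direction $\eta$ gives the system with $f_1=-2\mu L$
and $f_2=L^2+\Gamma$, where $\Gamma_w=(\chi\mu\chi\mu\chi)_{ww}$. Therefore
\begin{equation}\label{eq:second}
-\partial_\eta^2\Phi=2\ip{\ell}{\mu L}+\ip{\nu}{L^2+\Gamma}.
\end{equation}
The polarization of this quadratic form is non-negative on pairs of non-negative
directions, by Eq.~(\ref{eq:signs}). So $\ell$ is non-increasing in $h$.

Finally, let $h_z\to\infty$. Then $\chi_{zz}\le m_z/h_z\to0$ and $m_z\to1$. For
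$u\in U\setminus z$ the numbers $\lambda_u$ increase and are bounded, so they
converge. Let $\chi'\le\chi$ be the inverse of $Q$ restricted to $U\setminus z$.
On this set,
\[
m=\chi'(h+m_zJe_z),\qquad \chi=\chi'+\chi_{zz}(\chi'Je_z)(\chi'Je_z)^T .
\]
The limit thus solves Eqs.~(\ref{eq:model}) on $U\setminus z$ with the field
$h+Je_z$. This is the model with $z$ merged into the root.
\end{proof}

The next estimate says that $\Phi$ responds almost linearly to a field of small
energy. It resembles self-concordance of the log-determinant~\cite{NN}, but the
error is measured relative to the response at $y$, however small that is.

\begin{lemma}\label{lem:curv}
Let $\eta\ge0$, $q\ge\ip{\eta}{\chi\eta}$, and
$s\ge\max(1,\sqrt q,\ip{\eta}{m})$. Then
\[
-\partial_\eta^2\Phi\le54\,s\,q^{1/6}\,\partial_\eta\Phi .
\]
\end{lemma}

\begin{proof}
Replacing $\eta$ by $\eta/s$ and $q$ by $q/s^2$, we may assume $s=1$ and
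$0<q\le1$. Keep the notation and the positivity assumption of the previous proof.
Put
\[
Z=\ip{\ell}{\eta},\qquad \theta=q^{1/3},\qquad X=\{u:b_u>\theta m_u\}.
\]
We have $2\chi_{wu}\chi_{wv}\le\chi_{wu}^2m_v/m_u+\chi_{wv}^2m_u/m_v$ and
$\chi(\mu m)=b-L$. Hence $\Gamma\le B[\mu(b-L)/m]$, and Eq.~(\ref{eq:second})
gives
\begin{equation}\label{eq:two}
-\partial_\eta^2\Phi\le2\ip{\ell}{\mu b}+\ip{\nu}{L^2}.
\end{equation}
By Cauchy--Schwarz, $b^2\le\ip{\eta}{m}\sum_u\eta_u\chi_u^2/m_u$, so
\begin{equation}\label{eq:b2}
\ip{\nu}{b^2}\le2Z .
\end{equation}
We estimate the two terms in Eq.~(\ref{eq:two}) first on $X$ and then off $X$.

We claim that if $\xi\ge0$ is supported in $X$, and $B\xi\le b^2$ on its support,
then
\begin{equation}\label{eq:claim}
\ip{\ell}{\xi b}\le4\theta^2Z .
\end{equation}
The operator norm of $\chi^{1/2}\xi\chi^{1/2}$ is at most its Hilbert--Schmidt
norm $\ip{\xi}{B\xi}^{1/2}$. Therefore
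$\ip{\xi}{b^2}\le q\ip{\xi}{B\xi}^{1/2}\le q\ip{\xi}{b^2}^{1/2}$, which gives
$\ip{\xi}{b^2}\le q^2$. By Cauchy--Schwarz,
$[\chi(\xi b)]^2\le\ip{\xi}{b^2}B\xi\le q^2b^2$ on the support of $\xi$. The
vector
\[
f=[\,2qb-\chi(\xi b)-q\theta m\,]_+
\]
is therefore positive on that support. Equation~(\ref{eq:kato}) with
$\varphi(r)=(r-q\theta)_+$ gives $Qf\le2q\eta-\xi b$. Also $mf\le qb^2/\theta$.
By Eqs.~(\ref{eq:pair}) and (\ref{eq:b2}),
\[
0\le f_y\le2qZ-\ip{\ell}{\xi b}+2qZ/\theta ,
\]
which proves the claim.

The claim applies to $\xi=\theta\mu1_X/2$, since $B\xi\le\theta mL\le b^2$ on $X$.
This gives
\begin{equation}\label{eq:onX}
\ip{\ell}{\mu b1_X}\le8\theta Z .
\end{equation}
Next let $\xi$ minimize $\frac12\ip{\xi}{B\xi}-\ip{\xi}{b^2}$ among non-negative
vectors supported in $X$. Then $B\xi\ge b^2$ on $X$, with equality on the support
of $\xi$. Hence
\[
\ip{\nu}{L^21_X}\le\ip{\nu}{B\xi}=2\ip{\ell}{m\xi}
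\le\tfrac2\theta\ip{\ell}{\xi b}\le8\theta Z .
\]

To treat the complement of $X$, note that $RL=\frac12B(\eta/m)\ge0$ by
Eqs.~(\ref{eq:lin}). Equation~(\ref{eq:kato}) for $R$, with
$\varphi(r)=-\min(r,t)$, gives $R\min(L,tm)\ge tm^21_{\{L>tm\}}$. Pairing with
$\nu$, we find
\[
t\,\ip{\nu}{m^21_{\{L>tm\}}}\le L_y=Z .
\]
Integration over $0<t<\theta$ yields $\ip{\nu}{\min(L,\theta m)^2}\le2\theta Z$.
Since $L\le\theta m$ off $X$, altogether
\begin{equation}\label{eq:L2}
\ip{\nu}{L^2}\le10\theta Z .
\end{equation}

Last, take $n=\sqrt\theta\,b+L$ and $f=m\varphi(n/m)$, where $\varphi(0)=0$ and
$\varphi'(r)=\min(r_+,\theta^{3/2})$. We have $Qn=(1+\sqrt\theta)\eta-m\mu$, and
$\varphi'(n/m)\ge\sqrt\theta\,b/m$ off $X$. So
\[
Qf\le2\theta^{3/2}\eta-\sqrt\theta\,\mu b1_{U\setminus X},\qquad
0\le mf\le n^2/2\le\theta b^2+L^2 .
\]
Equations~(\ref{eq:pair}), (\ref{eq:b2}), and (\ref{eq:L2}) now give
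$\ip{\ell}{\mu b1_{U\setminus X}}\le14\sqrt\theta Z$. Together with
Eqs.~(\ref{eq:onX}) and (\ref{eq:L2}), this bounds the right side of
Eq.~(\ref{eq:two}) by $54\sqrt\theta Z$.
\end{proof}

We now connect the Gaussian model to percolation. Fix couplings $J$ on the vertex
set $V$ of a finite graph, and a target $y$. For $U\subseteq V$ containing $y$,
the function $\Phi(U,h)$ refers to the restriction of $J$ to $U$. Consider two
independent families of independent edges. Each edge of the graph is open as a
\emph{base} edge with probability $p_1$. Each pair $uv$ is joined by a
\emph{reserve} edge with probability $1-e^{-\beta J_{uv}}$. Let $K_z$ be the
cluster of $z$ formed by the base edges inside $U$. Fix $\Pi\ge1$, and for
$S\subseteq U$ put
\[
\Phi^S=\begin{cases}\Phi(U\setminus S,\;h+J1_S),& y\notin S,\\ \Pi,& y\in S.
\end{cases}
\]
Lemma~\ref{lem:mono}(a) and the bound $\Phi\le1$ give
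\begin{equation}\label{eq:merge}
\Phi^S\ge\Phi(U,h+\xi)+(\Pi-1)1_{\{y\in S\}}
\qquad\text{for any $\xi\ge0$ supported in $S$.}
\end{equation}

\begin{lemma}\label{lem:explore}
Suppose that for all $U\ni y$, all $h\ge0$, and all $z\in U$,
\begin{equation}\label{eq:gain}
\E\,\Phi^{K_z}-\Phi(U,h)\ge\ell_z/\beta .
\end{equation}
Then each $x\ne y$ is joined to $y$ by open edges of the two families with
probability at least $\Sigma_{xy}(J)/\Pi$.
\end{lemma}

\begin{proof}
Join a root to each $u\in U$ independently with probability $1-e^{-\beta h_u}$.
Let $P(U,h)$ be the probability that the root is connected to $y$ by these edges
and the open edges inside $U$. Define $P^S$ like $\Phi^S$, with $P^S=1$ if
$y\in S$.

Given $K_z=S$, the base edges leaving $S$ are closed. The reserve edges and the
base edges inside $U\setminus S$ keep their law. If $z$ is joined to the root, the
connection probability is therefore $\E P^{K_z}$. Hence
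\[
\partial P/\partial h_z=\beta\,[\E P^{K_z}-P].
\]
We prove $P\ge\Phi/\Pi$ by induction on $|U|$. The inductive hypothesis gives
$P^{K_z}\ge\Phi^{K_z}/\Pi$; for $U=\{y\}$ this holds by definition. By
Eq.~(\ref{eq:gain}), $F=P-\Phi/\Pi$ satisfies $\partial F/\partial h_z\ge-\beta F$
for every $z$. It vanishes at $h=0$, so integration along a ray gives $F\ge0$. Now
take $U=V\setminus x$ and $h=Je_x$.
\end{proof}

In Theorem~\ref{th:main} the reserve intensity $\beta$ is small. Thus
Eq.~(\ref{eq:gain}) asks that a base cluster contribute far more than its first
vertex does. To show this we need some estimates on walks. Put
$\kappa=1-1/\Lambda$.

\begin{lemma}\label{lem:walks}
Suppose $\delta(p)\le\delta$ and $\Lambda(p)\le\Lambda$. For every vertex $u$ and
every $r\ge0$:

(a) $N^{(r)}N\le\Lambda^2N$.

(b) Consider pairs of distinct non-backtracking walks from $u$ with a common
endpoint, the first walk having length $r$. The sum of the products of their
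weights is at most $\Lambda^2\delta$.

(c) $(N^{(r)}NN^{(r)})_{uu}\le\Lambda^4(\delta+\kappa^r)$.
\end{lemma}

\begin{proof}
Let $a_r=\sup_u\sum_vN^{(r)}_{uv}(p^2)$. For a non-backtracking walk $\omega$, let
$S(\omega)\in[1,\Lambda]$ be the sum of $p^{2t}$ over its non-backtracking
extensions by $t\ge0$ steps. Summing over one-step extensions $\omega'$ gives
$\sum p^2S(\omega')=S(\omega)-1\le\kappa S(\omega)$. So $a_r\le\Lambda\kappa^r$
and $\sum_ra_r\le\Lambda^2$.

Concatenate a non-backtracking walk of length $r$ with a second one, and cancel as
many retraced steps as possible at the junction, say $t$ from each. The result is
non-backtracking. The original pair is determined by this result and by the
cancelled piece, which starts at position $r-t$ and contributes $p^{2t}$. For each
$t$ the sum over cancelled pieces is at most $a_t$. This proves (a). For (b), apply
the same argument with the second walk reversed. The result is then a closed walk
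of positive length at $u$. Finally, (b) gives
$(NN^{(r)})_{uu}\le\Lambda^2\delta+a_r$, and (c) follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The hypotheses pass to subgraphs, so by exhaustion we may assume that the graph is
finite and connected. Write $\delta=\delta_0\le1$. Since $\delta(p)$ is finite,
$p\rho<1$. By Eq.~(\ref{eq:bass}), $N$ is symmetric and invertible at all
parameters in $[0,p]$. It is therefore positive definite, and its entries are at
most $2$. This settles the cases $x=y$ and $(1+\epsilon)p\ge1$. In the remaining
case $1-p^2\ge\epsilon/2$.

Define
\[
J_{uv}=\frac{p}{1-p^2}A_{uv}\sqrt{N_{uu}N_{vv}}\le\frac{(1+\delta)p}{1-p^2}.
\]
By Eq.~(\ref{eq:bass}), $\Sigma_{uv}(J)=N_{uv}/\sqrt{N_{uu}N_{vv}}$. Put
\[
\alpha=1+\epsilon/2,\quad p_1=\alpha p,\quad \beta=\epsilon^2/8,\quad
T=2/\beta,\quad \Pi=1+96/\epsilon^3 .
\]
An edge is open in at least one of the two families with probability at most
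$p_1+\beta J_{uv}\le(1+\epsilon)p$. If $\delta\le1/50$, then
$(1+\delta)\Pi\le100/\epsilon^3$. By Lemma~\ref{lem:explore} it is enough to prove
Eq.~(\ref{eq:gain}).

Fix $U$, $h$, and $z$, and evaluate $Q,\chi,m,\ell$ at this state. We will choose
a large integer $k$, and then $\delta\le\min(1/k,1/50,\Lambda^{-2})$ small. The
letter $C$ denotes constants depending only on $\epsilon$ and $\Lambda$.

\emph{Step 1: moving the source $k$ steps away.}
Consider the tree whose nodes are the self-avoiding paths
$\gamma=(\gamma_0,\dots,\gamma_i)$ in $U$ with $\gamma_0=z$ and $i\le k$. Write
$\gamma^j$ for the initial segment of length $j$, and $\gamma w$ for an extension
by one vertex. The trivial path is denoted by $z$. Let $\chi^\gamma$ be the
inverse of $Q$ restricted to $U\setminus\{\gamma_0,\dots,\gamma_{i-1}\}$, extended
by zero. Define
\[
g_\gamma=\chi^\gamma_{\gamma_i\gamma_i}\le1,\qquad
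\pi_\gamma=\chi^\gamma e_{\gamma_i}/g_\gamma,\qquad
f[\gamma]=(\chi^\gamma Qf)_{\gamma_i}.
\]
Eliminating one vertex at a time gives the identities familiar from loop-erased
walks~\cite{LL},
\begin{equation}\label{eq:elim}
f[\gamma]=g_\gamma\Big((Qf)_{\gamma_i}
+\sum_{w\notin\gamma}J_{\gamma_iw}f[\gamma w]\Big),
\qquad
f_{\gamma_i}=\sum_{j\le i}f[\gamma^j]\,\pi_{\gamma^j}(\gamma_i).
\end{equation}
If $f\ge0$, then $f[\gamma]\le f_{\gamma_i}$, because the difference equals
$\sum_{j<i}(\chi^\gamma J)_{\gamma_i\gamma_j}f_{\gamma_j}$.

Setting $h=0$ lowers $\lambda$, by Lemma~\ref{lem:mono}. Lowering $\lambda$ and
restoring deleted vertices both increase the entries of $\chi^\gamma$ and
$\pi_\gamma$. After both changes these entries are correlations in the zero-field
model on $U$, which are at most those of $\Sigma(J)$. Thus
\begin{equation}\label{eq:dom}
\chi\le N,\qquad \pi_\gamma\le Ne_{\gamma_i}.
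\end{equation}

We also have
\begin{equation}\label{eq:step}
J_{\gamma_{i-1}\gamma_i}\,g_\gamma\le(1+\delta)p\qquad(i\ge1).
\end{equation}
To see this, let $\sigma$ be the correlation of $u=\gamma_{i-1}$ and $w=\gamma_i$
in the current model. The number $g_\gamma$ is the Gaussian variance at $w$
conditioned on a set containing $u$, so $g_\gamma\le1-\sigma^2$.
Equations~(\ref{eq:model}) with $u$ as the root give
$\sigma\ge J_{uw}(1-\sigma^2)$. If $\sigma\le p$, then $J_{uw}g_\gamma\le p$. If
$\sigma\ge p$, then $J_{uw}g_\gamma\le J_{uw}(1-p^2)\le(1+\delta)p$.

Define weights and fields by
\[
W_\gamma=\prod_{j<i}g_{\gamma^j}J_{\gamma_j\gamma_{j+1}},\qquad
\eta_\gamma=\begin{cases}e_{\gamma_k},& i=k,\\
g_\gamma\sum_{w\notin\gamma}J_{\gamma_iw}\,\eta_{\gamma w},& i<k.\end{cases}
\]
Then $\sum_{|\gamma|=i}W_\gamma\eta_\gamma=\eta_z$ for each $i$. By
Eq.~(\ref{eq:step}) and $(1+\delta)^k\le3$,
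\begin{equation}\label{eq:W}
W_\gamma\le6p^i/\epsilon,\qquad
\eta_\gamma\le(6/\epsilon)\,N^{(k-i)}e_{\gamma_i}.
\end{equation}
Equation~(\ref{eq:dom}) and Lemma~\ref{lem:walks} therefore give, for any vertex
$v$,
\begin{equation}\label{eq:q}
\ip{\eta_\gamma}{\chi\eta_\gamma}\le q_i:=C(\delta+\kappa^{k-i}),\qquad
\ip{\eta_\gamma}{Ne_v}\le C .
\end{equation}

Iterate the first identity in Eq.~(\ref{eq:elim}) for $f=\ell$. Since
$Q\ell\le e_y$,
\begin{equation}\label{eq:sub}
\ell_z\le\ip{\eta_z}{\ell}+Y,\qquad
Y=\sum_{\gamma\text{ ending at }y}W_\gamma .
\end{equation}
For $f=m$ we have $Qm\ge0$ and $0\le m[\gamma]\le1$. The same identity shows that
for each $j\ge i$, the sum of $(W_{\gamma'}/W_\gamma)\,m[\gamma']$ over extensions
$\gamma'$ of $\gamma$ to length $j$ is at most $1$. Now expand $m$ in
$\ip{\eta_\gamma}{m}$ by the second identity in Eq.~(\ref{eq:elim}). An index
$j<i$ contributes $m[\gamma^j]\ip{\eta_\gamma}{\pi_{\gamma^j}}$. An index $j\ge i$
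contributes
$\sum_{\gamma'}(W_{\gamma'}/W_\gamma)\,m[\gamma']\ip{\eta_{\gamma'}}{\pi_{\gamma'}}$.
Each contribution is at most $C$, by Eqs.~(\ref{eq:dom}) and (\ref{eq:q}). Hence
\begin{equation}\label{eq:s}
\ip{\eta_\gamma}{m}\le Ck .
\end{equation}

\emph{Step 2: sampling the field on the tree.}
Open the edges of the tree of paths independently with probability $p_1$. Call a
node \emph{reached} if it is joined to the node $z$ by open tree edges. Put
\[
c_\gamma=TW_\gamma p_1^{-i}\le C\alpha^{-i},\qquad
\xi=\sum_{|\gamma|=k,\ \gamma\text{ reached}}c_\gamma e_{\gamma_k}.
\]
Then $\E\xi=T\eta_z$. Given that $\gamma$ is reached, the expected contribution of
its subtree to $\xi$ is $c_\gamma\eta_\gamma$. Write $Z=\ip{\eta_z}{\ell}$. We
claim that
\begin{equation}\label{eq:jensen}
\E\,\Phi(U,h+\xi)\ge\Phi(U,h)
+TZ\Big[1-Ck\sum_{i=0}^k\alpha^{-i}q_i^{1/6}\Big].
\end{equation}

Reveal the tree edges one at a time, in order of depth. Let $M$ be the conditional
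expectation of $\xi$, and follow the value of $\Phi(U,h+M)$. The edge leading to a
node $\gamma$ of depth $i\ge1$ changes $M$ only if the parent of $\gamma$ is
reached. In that case $M=M'+p_1c_\gamma\eta_\gamma$ with $M'\ge0$. The function
$\psi(t)=\Phi(U,h+M'+tc_\gamma\eta_\gamma)$ is concave, so the expected loss at
this step is
\[
\psi(p_1)-\psi(0)-p_1[\psi(1)-\psi(0)]\le p_1[\psi'(0)-\psi'(1)] .
\]
All fields involved are at least $h$. By Lemma~\ref{lem:mono}(b), we may apply
Lemma~\ref{lem:curv} throughout $0\le t\le1$ with $\eta=\eta_\gamma$, $q=q_i$, and
\[
s=1+\sqrt{q_i}+\ip{\eta_\gamma}{m+\chi(M'+c_\gamma\eta_\gamma)} .
\]
The gradient of $\Phi$ at these fields is at most $\ell$. The loss is thus at most
$54\,p_1c_\gamma^2\,s\,q_i^{1/6}\ip{\eta_\gamma}{\ell}$.

Given that the parent of $\gamma$ is reached, the mean of
$M'+c_\gamma\eta_\gamma$ is
\[
\E[\xi\mid\gamma\text{ reached}]\le\sum_{j\le i}c_{\gamma^j}\eta_{\gamma^j}.
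\]
By Cauchy--Schwarz and Eq.~(\ref{eq:q}),
$\ip{\eta_\gamma}{\chi\eta_{\gamma^j}}\le C$. With Eq.~(\ref{eq:s}), the
conditional mean of $s$ is at most $Ck$. The parent is reached with probability
$p_1^{i-1}$, so the unconditional expected loss is at most
\[
Ck\,\alpha^{-i}q_i^{1/6}\;TW_\gamma\ip{\eta_\gamma}{\ell}.
\]
Summing over the nodes of depth $i$ gives the $i$th error term in
Eq.~(\ref{eq:jensen}). The initial value is $\Phi(U,h+T\eta_z)$. By the same use
of Lemma~\ref{lem:curv}, with $M'=0$, it is at least
$\Phi(U,h)+TZ(1-Ckq_0^{1/6})$. This proves Eq.~(\ref{eq:jensen}).

As $k\to\infty$, the sum $\sum_{i\le k}\alpha^{-i}\kappa^{(k-i)/6}$ decays
exponentially. We can therefore fix $k$ so that the bracket in
Eq.~(\ref{eq:jensen}) is at least $3/4$ for all sufficiently small $\delta$. Both
choices depend only on $\epsilon$ and $\Lambda$.

\emph{Step 3: from the tree to the graph.}
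Call a reached node $\gamma$ \emph{good} if the only reached nodes ending at a
vertex of $\gamma$ are its own initial segments. We show that, for small $\delta$,
\begin{equation}\label{eq:good}
\PP(\gamma\text{ good}\mid\gamma\text{ reached})\ge3/4
\qquad\text{for every node }\gamma .
\end{equation}
An offending node leaves $\gamma$ at some $\gamma_j$ and ends at some
$\gamma_{j'}$ with $j'>j$, after $r$ more steps, $1\le r\le k$. Fix $j,j',r$, and
let $a$ be the total weight of these detours. Each detour differs from the segment
of $\gamma$ between $\gamma_j$ and $\gamma_{j'}$, so Lemma~\ref{lem:walks}(b)
gives $ap^k\le\Lambda^2\delta$. Applied to pairs of detours, it gives
$a^2\le pa+\Lambda^2\delta$. Put $\zeta=(\Lambda^2\delta)^{1/(k+1)}\le1$. Using
the first bound when $p\ge\zeta$ and the second otherwise, we get $a\le2\zeta$.
The conditional mean number of offending nodes is thus at most
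$2k^3\alpha^k\zeta$. Taking $\delta$ small makes this at most $1/4$.

Couple the tree with the base edges as follows. Test the tree edges below reached
nodes in order of depth. Each tree edge corresponds to an edge of the graph. The
first test of a graph edge uses its base state, and later tests use independent
copies. This produces independent percolation on the tree. Each edge of a good
path is tested only once, so every good path is contained in $K_z$.

Let $\xi'$ be the part of $\xi$ coming from good nodes. It is supported in $K_z$.
By Lemma~\ref{lem:mono}(b) and Eq.~(\ref{eq:good}),
\[
\E\,\Phi(U,h+\xi')\ge\E\,\Phi(U,h+\xi)-\E\ip{\xi-\xi'}{\ell}
\ge\Phi(U,h)+TZ/2 .
\]
At most one good node ends at $y$. So Eqs.~(\ref{eq:W}) and (\ref{eq:good}) give
$\PP(y\in K_z)\ge\epsilon Y/12$. Finally, by Eqs.~(\ref{eq:merge}) and
(\ref{eq:sub}),
\[
\E\,\Phi^{K_z}-\Phi(U,h)\ge\frac{TZ}2+\frac{96}{\epsilon^3}\,\frac{\epsilon Y}{12}
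=\frac{Z+Y}\beta\ge\frac{\ell_z}\beta .\qedhere
\]
\end{proof}

Summing Eq.~(\ref{eq:main}) over $y$ compares the true mean cluster size with the
predicted one, on any graph satisfying the hypotheses. Here are two consequences
for thresholds.

\begin{corollary}\label{cor:threshold}
(a) Let $\mathcal G$ be infinite, connected, and quasi-transitive, with $\rho>1$.
If $\Lambda(1/\rho)\le\Lambda$ and $\delta(1/\rho)\le\delta_0(\epsilon,\Lambda)$,
then $1/\rho\le p_c\le(1+\epsilon)/\rho$.

(b) Consider connected $d$-regular graphs on $n\to\infty$ vertices, where $d\ge3$
may depend on $n$. Let $\Delta^+$ be the pseudo-inverse of $\Delta=dI-A$, and
suppose that
\[
\limsup_{n\to\infty}\ \frac{d(d-2)}{d-1}\max_u\Delta^+_{uu}\le1 .
\]
For fixed $\epsilon\in(0,1)$, the expected size of the largest cluster is of order
$n$ at $p=(1+\epsilon)/(d-1)$, and is $O(\sqrt n)$ at $p=(1-\epsilon)/(d-1)$.
\end{corollary}

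\begin{proof}
(a) By submultiplicativity, for each $r$ some vertex starts at least $\rho^r$
non-backtracking walks of length $r$. There are finitely many orbits, so
$\sum_yN_{xy}(1/\rho)=\infty$ for some $x$. By Theorem~\ref{th:main}, the cluster
of $x$ has infinite mean size at $(1+\epsilon)/\rho$. On a quasi-transitive graph
this mean is finite for every $p<p_c$~\cite{AV}.

(b) For $p<1/(d-1)$ the row sums of $N$ equal $(1+p)/[1-(d-1)p]$, which proves the
second assertion. For the first, choose $p$ so that the row sums equal
$\delta_0n/2$, with $\delta_0=\delta_0(\epsilon,5/2)$. Then $(d-1)p\to1$. The
matrix in brackets in Eq.~(\ref{eq:bass}) is $p\Delta+(1-p)[1-(d-1)p]I$.
Separating the constant eigenvector gives, for large $n$,
\[
N_{uu}\le\frac{\delta_0}2+\frac{1-p^2}p\,\Delta^+_{uu}\le1+\delta_0 .
\]
By Theorem~\ref{th:main}, the cluster of any vertex has mean size at least
$\epsilon^3\delta_0n/200$ at $(1+\epsilon)p$.
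\end{proof}

The single condition in (b) covers regular expanders of large girth, hypercubes,
and pseudo-random graphs of growing degree. Their thresholds were found by
separate arguments in Refs.~\cite{ABS,AKS,FKM}.

Finally, we consider graphs on which the test fails. Let $\mathcal G$ be any finite
connected graph on $n\ge2$ vertices, with edge weights $w_{uv}>0$. At
\emph{intensity} $\beta$, the edge $uv$ is open with probability
$1-e^{-\beta w_{uv}}$. For $x\ne y$, let $\beta_c(x,y)$ be the intensity at which
$x$ and $y$ are connected with probability $1/2$.

\begin{definition}
Start from $J=\beta w$. As long as two distinct vertices have
$\Sigma_{uv}(J)\ge1/3$, merge them and recompute $\Sigma$. Let $\mathcal P_\beta$
be the resulting partition of $V$. Let $\beta_*(x,y)$ be the infimum of those
$\beta$ for which $x$ and $y$ lie in the same part.
\end{definition}

Finding $\mathcal P_\beta$ requires at most $n$ convex minimizations.

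\begin{theorem}\label{th:all}
The partition $\mathcal P_\beta$ does not depend on the order of the mergers, and
it becomes coarser as $\beta$ increases. For every finite connected weighted graph
and all $x\ne y$,
\[
\tfrac23\,\beta_*(x,y)\le\beta_c(x,y)\le
54\,\lceil\log_{3/2}(2n)\rceil\,\beta_*(x,y).
\]
\end{theorem}

\begin{proof}
Write $\tau[J]$ for the connection probability when the edge probabilities are
$1-e^{-J_{uv}}$. We first compare it with $\Sigma(J)$ in both directions.

Apply Lemma~\ref{lem:curv} with $\eta=e_z$ and $s=q=1$. Increasing $h_z$ by $t$
leaves the derivative $\partial\Phi/\partial h_z$ at least $e^{-54t}\ell_z$.
Integrating over $t>0$ gives $\Phi^{\{z\}}-\Phi\ge\ell_z/54$, with $\Pi=1$.
Lemma~\ref{lem:explore} with no base edges yields
\begin{equation}\label{eq:lower}
\tau[54J](x,y)\ge\Sigma_{xy}(J).
\end{equation}

Conversely, suppose that all off-diagonal entries of $\Sigma$ are at most $1/3$.
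The inverse of a principal submatrix $\Sigma_S$ is a Schur complement of
$\Sigma^{-1}$. It has the form $\diag\lambda'-J'$, with $J'\ge0$ and zero diagonal.
Positive definiteness gives $\sum_{u,v}J'_{uv}\le\sum_u\lambda'_u$, so
\[
|S|=\tr(\Sigma_S^{-1}\Sigma_S)\ge\tfrac23\sum_u\lambda'_u
=\tfrac23\tr\Sigma_S^{-1}.
\]
By the arithmetic-geometric mean inequality, $\det\Sigma_S\ge(2/3)^{|S|}$. The
cofactor expansion gives $\Sigma_{xy}=\sum_\gamma J_\gamma\det\Sigma_\gamma$. Here
$\gamma$ runs over self-avoiding paths from $x$ to $y$, and $J_\gamma$ is the
product of the couplings along $\gamma$. The union bound over paths now yields
\begin{equation}\label{eq:upper}
\tau[2J/3](x,y)\le\tfrac32\,\Sigma_{xy}(J)\le\tfrac12 .
\end{equation}

Call a partition \emph{stable} if, after its parts are merged, all off-diagonal
entries of $\Sigma$ are below $1/3$. By Lemma~\ref{lem:mono}(a), merging vertices
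and increasing $\beta$ can only increase $\Sigma$. By induction, the procedure at
$\beta$ never joins different parts of a partition that is stable at some
$\beta'\ge\beta$. So $\mathcal P_\beta$ is the finest stable partition, and it is
monotone in $\beta$.

If $x$ and $y$ lie in different parts of $\mathcal P_\beta$, apply
Eq.~(\ref{eq:upper}) to the merged graph. Merging can only help connections, so
$\beta_c\ge2\beta/3$.

If they lie in the same part, put $k=\lceil\log_{3/2}(2n)\rceil$. Percolation at
intensity $54k\beta$ is the union of $k$ independent copies at intensity
$54\beta$. By Eq.~(\ref{eq:lower}), each pair that gets merged is connected, in
the graph as it stands just before that merger, except with probability
$(2/3)^k\le1/(2n)$. There are fewer than $n$ mergers, so all these connections
hold with probability at least $1/2$. In that case, by induction over the mergers,
each part lies in one cluster of the original graph. Hence $\beta_c\le54k\beta$.
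\end{proof}

The logarithm cannot be removed from this comparison. For the ends of a path with
unit weights, $\beta_*=3/8$, while $\beta_c\sim\ln n$. A similar logarithm appears
in Karger's bound for connectivity of the whole graph in terms of its minimum
cut~\cite{Karger}.

In conclusion, we proved a pointwise converse to the non-backtracking bound for
bond percolation. It applies to irregular graphs, at bounded or unbounded degree,
and its hypotheses involve only the walk generating function. Some condition on
long cycles is necessary, as Example~\ref{ex:chain} shows. Without any hypothesis,
the same Gaussian model determines two-terminal thresholds within a logarithmic
factor.

Three points are left open. The proof gives a very small $\delta_0$, which we have
not tried to optimize. The bound on $\Lambda(p)$ excludes vertices of degree much
larger than $p^{-2}$, and we do not know whether it is needed. The argument also
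does not cover site percolation, where testing a vertex affects every path through
it.

\begin{thebibliography}{99}
\bibitem{HP} K. E. Hamilton and L. P. Pryadko, Phys. Rev. Lett. \textbf{113},
208701 (2014); arXiv:1405.0050.
\bibitem{KNZ} B. Karrer, M. E. J. Newman, and L. Zdeborov\'a, Phys. Rev. Lett.
\textbf{113}, 208702 (2014).
\bibitem{Radicchi} F. Radicchi, Phys. Rev. E \textbf{91}, 010801 (2015).
\bibitem{BBCR} B. Bollob\'as, C. Borgs, J. Chayes, and O. Riordan, Ann. Probab.
\textbf{38}, 150 (2010).
\bibitem{ABS} N. Alon, I. Benjamini, and A. Stacey, Ann. Probab. \textbf{32},
1727 (2004).
\bibitem{BNP} I. Benjamini, A. Nachmias, and Y. Peres, Probab. Theory Relat.
Fields \textbf{149}, 261 (2011).
\bibitem{Nachmias} A. Nachmias, Geom. Funct. Anal. \textbf{19}, 1171 (2009).
\bibitem{HN} R. van der Hofstad and A. Nachmias, J. Eur. Math. Soc. \textbf{19},
725 (2017).
\bibitem{EH} P. Easo and T. Hutchcroft, \emph{The critical percolation probability
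is local}, arXiv:2310.10983.
\bibitem{TN} T. Tran and T. M. Nguyen, \emph{Locality of Bernoulli site
percolation on transitive graphs}, arXiv:2609.07026.
\bibitem{DGRSY} H. Duminil-Copin, S. Goswami, A. Raoufi, F. Severo, and A. Yadin,
Duke Math. J. \textbf{169}, 3539 (2020).
\bibitem{EST} P. Easo, F. Severo, and V. Tassion, \emph{Counting minimal cutsets
and $p_c<1$}, arXiv:2410.04539.
\bibitem{HST} I. Hartarsky, F. Severo, and A. Teixeira, \emph{Weighted
isoperimetry implies percolation}, arXiv:2609.07768.
\bibitem{CMW} M. Christoph, P. Morawski, and Y. Wigderson, \emph{The critical
probability for percolation on finite graphs}, arXiv:2608.19145.
\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi, Combinatorica \textbf{2},
1 (1982).
\bibitem{Bass} H. Bass, Internat. J. Math. \textbf{3}, 717 (1992).
\bibitem{BK} T. H. Berlin and M. Kac, Phys. Rev. \textbf{86}, 821 (1952).
\bibitem{Knops} H. J. F. Knops, J. Math. Phys. \textbf{14}, 1918 (1973).
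\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. \textbf{8}, 478 (1967).
\bibitem{GHS} R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys.
\textbf{11}, 790 (1970).
\bibitem{NN} Yu. Nesterov and A. Nemirovskii, \emph{Interior-Point Polynomial
Algorithms in Convex Programming} (SIAM, 1994).
\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}
(Cambridge University Press, 2010), Ch.~9.
\bibitem{AV} T. Antunovi\'c and I. Veseli\'c, J. Stat. Phys. \textbf{130}, 983
(2008).
\bibitem{FKM} A. Frieze, M. Krivelevich, and R. Martin, Random Struct. Algorithms
\textbf{24}, 42 (2004).
\bibitem{Karger} D. R. Karger, Math. Oper. Res. \textbf{24}, 383 (1999).
\end{thebibliography}
\end{document}
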